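\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\ep{\varepsilon}
\newcommand\cT{\mathcal{T}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cE{\mathcal{E}}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Uniqueness and multiplicity of traveling waves]
{Uniqueness and multiplicity of traveling waves for a lattice endemic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Guo and Hamel determined the speeds of the traveling waves of a lattice model for susceptible and infective populations. We ask how many waves have a given speed. If the infectives migrate at least half as fast as the susceptibles, we prove that the wave is unique up to translation for every admissible speed. We then show that uniqueness is false in general. For every basic reproduction number larger than one, there are parameters for which arbitrarily many distinct waves connect the disease-free state to the endemic state with the same speed. This speed can be the minimal one.
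\end{abstract}

\maketitle

\section{Introduction}

We study the lattice dynamical system
\be\label{SI}
\left\{\begin{aligned}
s_n'&=(s_{n+1}+s_{n-1}-2s_n)+\mu-\mu s_n-\beta s_ni_n,\\
i_n'&=d\,(i_{n+1}+i_{n-1}-2i_n)+\beta s_ni_n-(\mu+\gamma)\,i_n,
\end{aligned}\right.\qquad n\in\mathbb Z,
\ee
of Chen, Guo and Hamel~\cite{CGH}. The unknowns are the densities of susceptible and infective individuals. The positive constants $d,\mu,\beta,\gamma$ are the migration rate of the infectives, the birth and death rate, the transmission rate and the recovery rate. We write
$$\kappa=\mu+\gamma,\qquad r=\beta-\kappa,\qquad \sigma=\beta/\kappa,$$
and we assume throughout that the basic reproduction number $\sigma$ is larger than $1$. The constant equilibria are the disease-free state $(1,0)$ and the endemic state $(s^*,e^*)=(1/\sigma,\mu(\sigma-1)/\beta)$.

Solutions of the form $(s_n,i_n)(t)=(\phi,\psi)(n+ct)$ are governed by
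\be\label{TW}
\left\{\begin{aligned}
c\,\phi'&=D[\phi]+\mu(1-\phi)-\beta\phi\psi,\\
c\,\psi'&=d\,D[\psi]+(\beta\phi-\kappa)\psi
\end{aligned}\right.\qquad\hbox{in }\R,
\ee
where $D[u](\xi)=u(\xi+1)+u(\xi-1)-2u(\xi)$. By a \emph{wave} with speed $c$ we mean a bounded classical solution of~\eqref{TW} such that
\be\label{wave}
0<\phi<1,\quad \psi>0\quad\hbox{in }\R,\qquad (\phi,\psi)(-\infty)=(1,0).
\ee
Set
$$\omega(\lambda)=e^\lambda+e^{-\lambda}-2,\qquad c^*=c^*(d)=\min_{\lambda>0}\frac{d\,\omega(\lambda)+r}{\lambda}.$$
The main theorem of~\cite{CGH} says that a wave with speed $c$ exists if and only if $c\ge c^*$, and that both populations persist behind the front. The convergence
\be\label{plus}
(\phi,\psi)(+\infty)=(s^*,e^*)
\ee
was left open there, and was later obtained with a Lyapunov functional by Zhang and Liu~\cite{ZL} and by Zhang, Wang and Liu~\cite{ZWL}. It holds for every wave (see Section~\ref{sec22}).

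The natural completion of these results would be that each speed $c\ge c^*$ carries exactly one wave, up to translation. We prove this statement in a large range of parameters, and we disprove it in general. For $c\ge c^*$, let $\lambda_1$ be the smallest positive zero of
$$\Delta(\lambda)=c\lambda-d\,\omega(\lambda)-r.$$

\begin{theorem}\label{th1}
Let $c\ge c^*$ and assume that
\be\label{cond}
\omega(\lambda_1)\le c\lambda_1+2\mu .
\ee
Then the wave with speed $c$ is unique up to translation. Condition~\eqref{cond} holds
\begin{enumerate}
\item[(a)] for all $c\ge c^*$ if $d\ge\dfrac{\beta-\mu-\gamma}{2(\beta-\gamma)}$, and in particular if $d\ge\dfrac12$;
\item[(b)] for any $d>0$ if $c\ge\max\{c^*,d\,\omega(1/d)\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
Let $\sigma>1$ and $M\in\mathbb N$. There are positive constants $\mu,\beta,\gamma,d_0$ with $\beta/(\mu+\gamma)=\sigma$, and a number $c_1>c_0:=c^*(d_0)$, with the following property. For every $d\in(0,d_0]$ and every $c\in[c_0,c_1]$, there are at least $M$ waves with speed $c$, no two of which are translates of each other. They all satisfy~\eqref{plus}.
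\end{theorem}

The choice $(c,d)=(c_0,d_0)$ gives $M$ distinct waves with the minimal speed. In our examples $d_0$ is very small. We do not determine the exact boundary between uniqueness and multiplicity, and we do not claim that the constant $1/2$ is optimal.

The multiplicity is produced by the discreteness of space. When the infection is fast compared with demography, each niche behind the front goes through a long series of short outbreaks, whose frequency slowly increases. We choose the speed so that, at some stage, the frequency at niche $n+1$ crosses twice the frequency at niche $n$. This resonance gives niche $n$ a small kick, which depends on the relative phase of the two niches. During the next time interval of length $1/c$, the kick shifts niche $n$ by many oscillations. But in a traveling wave, niche $n$ must then be in the state in which niche $n+1$ was at the resonance. The relative phase therefore solves a scalar equation with a large periodic term, namely~\eqref{relation} below, and this equation has many roots.

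We now comment on earlier work. For scalar monostable lattice equations, uniqueness was proved by Chen and Guo~\cite{CG} and by Carr and Chmaj~\cite{CC}. The epidemic model with $\mu=0$ and immobile susceptibles reduces to such an equation, see Besse and Faye~\cite{BF}. System~\eqref{SI} has no comparison principle. For systems of its type, the results known to us concern existence, minimal speeds and limits at infinity; see~\cite{CW,ZSR} for recent ones. Theorem~\ref{th1} rests on the weighted relative entropy which Guo and Shimojo~\cite{GS1,GS2} used to prove the stability of waves in systems with equal diffusivities. We integrate the entropy inequality instead of applying a comparison principle to it, which allows $d\ne1$. The required behavior at $-\infty$ comes from the Laplace transform method of~\cite{DK,CC}. Several fronts with the same speed are known to coexist in the nonlocal Fisher--KPP equation with an asymmetric kernel, by a different mechanism, see Has\'ik, Kopfov\'a, N\'ab\v elkov\'a and Trofimchuk~\cite{HKNT}. Lastly, the phase-dependent kick is the classical scattering on a resonance of two-frequency ordinary differential equations, for which we refer to Neishtadt~\cite{N}. Since~\eqref{TW} has both advanced and delayed arguments, we prove directly all the averaging estimates that we need.

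\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec2} contains a priori estimates and the entropy inequality. Theorem~\ref{th1} is proved in Section~\ref{sec3}. In Section~\ref{sec4}, Theorem~\ref{th2} is deduced from the existence of a continuum of waves and from the equation for the resonant phase. This equation is established in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

We use two lemmas of~\cite{CGH}, numbered as in the arXiv version. The first provides lower solutions and is recalled in Section~\ref{sec42}. The second, \cite[Lemma~3.8]{CGH}, implies that for each wave there is $\ep_0>0$ such that $\psi'>0$ wherever $\psi\le\ep_0$. Consequently,
\be\label{persist}
\liminf_{\xi\to+\infty}\psi(\xi)>0 .
\ee

\subsection{A priori bounds and compactness}

\begin{lemma}\label{lembound}
Every wave satisfies
\be\label{bound}
\phi+\psi\le1+\frac{\mu+2|1-d|}{\kappa}\quad\hbox{in }\R .
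\ee
Moreover, let $\theta>0$ be such that $k:=c\theta+\mu-\omega(\theta)>0$. If $\psi\le A_0+A_1e^{\theta\xi}$ in $\R$, with $A_0\ge0$ and $A_1>0$, then
\be\label{comp}
1-\phi\le\frac{\beta A_0}{\mu}+\frac{\beta A_1}{k}\,e^{\theta\xi}\quad\hbox{in }\R .
\ee
\end{lemma}

\begin{proof}
The sum $u=\phi+\psi$ solves $cu'=dD[u]+(1-d)D[\phi]+\mu(1-\phi)-\kappa\psi$. Hence
$$cu'+(2d+\kappa)u\le 2d\sup u+2|1-d|+\mu+\kappa .$$
Integration from $-\infty$ shows that $(2d+\kappa)\sup u$ is at most the right-hand side, which is~\eqref{bound}. Next, let $w$ be the left-hand side of~\eqref{comp} minus the right-hand side. Then $cw'-D[w]+\mu w\le0$, so $w$ has no positive global maximum. As $w(-\infty)\le0$ and $w(+\infty)=-\infty$, we get $w\le0$.
\end{proof}

We note that the strict inequalities in~\eqref{wave} hold for any solution of~\eqref{TW} with $c>0$, $0\le\phi\le1$ and $0\le\psi\not\equiv0$. Indeed, if $\psi(\xi_0)=0$, the second equation gives $\psi=0$ on $\xi_0+\mathbb Z$. Then $\psi\equiv0$, because $\psi e^{(2d+\kappa)\xi/c}$ is nondecreasing. The first equation then excludes the extremal values $0$ and $1$ of $\phi$.

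\begin{lemma}\label{lemcompact}
Fix $\mu,\beta,\gamma$ and a compact set $\mathcal P\subset(0,\infty)^2$. There are $\eta,\theta,C>0$ such that each wave with $(c,d)\in\mathcal P$ has exactly one translate with $\int_{-\infty}^0\psi=\eta$, called \emph{normalized}, and this translate satisfies
\be\label{decay}
1-\phi(\xi)+\psi(\xi)\le Ce^{\theta\xi}\quad\hbox{in }\R .
\ee
The set of all $(c,d,\phi,\psi)$, with $(c,d)\in\mathcal P$ and $(\phi,\psi)$ a normalized wave, is compact in $\mathcal P\times C^1_{loc}(\R,\R^2)$.
\end{lemma}

\begin{proof}
Let $\xi_0$ be such that $\beta\phi-\kappa\ge r/2$ on $(-\infty,\xi_0]$. Integrating the second equation, we find that $\Psi(\xi)=\int_{-\infty}^\xi\psi$ is finite and that
$$c\psi(\xi)=d\,D[\Psi](\xi)+\int_{-\infty}^\xi(\beta\phi-\kappa)\psi .$$
Since $\Psi$ is increasing, a second integration gives $c\Psi\ge(r/2)\Psi_1$ on $(-\infty,\xi_0]$, where $\Psi_1(\xi)=\int_{-\infty}^\xi\Psi$. Thus $\Psi_1e^{-r\xi/(2c)}$ is nondecreasing there, and
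\be\label{dec2}
c\psi(\xi)\le(d+r)\Psi(\xi+1)\le(d+r)\Psi_1(\xi+2)\le \frac{2c(d+r)}{r}\,\Psi(\xi_0)\,e^{r(\xi+2-\xi_0)/(2c)}
\ee
for $\xi\le\xi_0-2$. By~\eqref{persist}, any $\eta>0$ determines a unique translate with $\Psi(0)=\eta$.

By~\eqref{bound} and~\eqref{TW}, the waves with $(c,d)\in\mathcal P$ are bounded in $C^2(\R)$. Hence $\Psi(0)=\eta$ implies $\psi\le C\sqrt\eta$ on $(-\infty,0]$. By~\eqref{comp}, $1-\phi\le C\sqrt\eta+Ce^{\theta\xi}$ for a small $\theta>0$, with constants independent of $\eta$. If $\eta$ is fixed small enough, we can therefore take the same $\xi_0<0$ for all normalized waves. Now~\eqref{dec2} and~\eqref{comp} give~\eqref{decay}, after decreasing $\theta$. Compactness follows from the Arzel\`a--Ascoli theorem, since~\eqref{decay} preserves the normalization and the limit at $-\infty$.
\end{proof}

\subsection{A relative entropy}\label{sec22}

For $u,v>0$, set $\cE(u,v)=u\ln(u/v)-u+v$. Then
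\be\label{quad}
0\le\cE(u,v)\le (u-v)^2/v,
\ee
and $\cE(u,v)=0$ only if $u=v$.

\begin{lemma}\label{lementropy}
Let $(\phi_j,\psi_j)$, $j=1,2$, solve~\eqref{TW} with the same $c>0$, with $0<\phi_j\le1$ and $\psi_j>0$. Then $E_1=\cE(\phi_1,\phi_2)$ and $E_2=\cE(\psi_1,\psi_2)$ satisfy
\be\label{entropy}
c(E_1+E_2)'\le D[E_1]+d\,D[E_2]-(2\mu+\beta\psi_1)E_1+(\beta\phi_1-\kappa)E_2 .
\ee
\end{lemma}

\begin{proof}
The function $\cE$ is convex and homogeneous of degree one, with $\cE_u=\ln(u/v)$ and $\cE_v=1-u/v$. Hence $\cE_u(u,v)\tilde u+\cE_v(u,v)\tilde v\le\cE(\tilde u,\tilde v)$, with equality if $(\tilde u,\tilde v)=(u,v)$. For positive functions this gives $\cE_uD[u]+\cE_vD[v]\le D[\cE(u,v)]$. With $Q=\beta(\phi_1-\phi_2)(\psi_1-\psi_2)$, we obtain
\begin{align*}
cE_1'&\le D[E_1]-\mu\Big(\frac{\phi_1}{\phi_2}-1-\ln\frac{\phi_1}{\phi_2}\Big)-(\mu+\beta\psi_1)E_1-Q,\\
cE_2'&\le d\,D[E_2]+(\beta\phi_1-\kappa)E_2+Q .
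\end{align*}
It remains to add these inequalities and to observe that, for $u,v\in(0,1]$,
$$\cE(u,v)=\int_v^u\ln\frac sv\,ds\le\int_v^u\frac{s-v}{sv}\,ds=\frac uv-1-\ln\frac uv,$$
because $|\ln(s/v)|\le|s-v|/\min\{s,v\}\le|s-v|/(sv)$.
\end{proof}

For completeness, we recall how~\eqref{plus} follows for an arbitrary wave; this is the argument of~\cite{ZL,ZWL}. Take $(\phi_1,\psi_1)=(s^*,e^*)$ and $(\phi_2,\psi_2)=(\phi,\psi)$. The inequality $c\phi'\ge\mu-(2+\mu+\beta\sup\psi)\phi$ gives $\inf\phi>0$. Together with~\eqref{persist}, this shows that $E_1$ and $E_2$ are bounded near $+\infty$. Since $\beta s^*=\kappa$, integration of~\eqref{entropy} yields $\int_0^\infty E_1<\infty$. As $\phi$ is bounded in $C^2$, we get $\phi\to s^*$ and $\phi'\to0$. The first equation then gives $\psi\to e^*$.

\section{Uniqueness of the traveling wave}\label{sec3}

We first identify the decay of $\psi$ ahead of the front. The function $\Delta$ is strictly concave on $\R$ and $\Delta(0)<0$, so that
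\be\label{slope}
\Delta'(\lambda_1)=c-2d\sinh\lambda_1\ge0,
\ee
with equality if and only if $c=c^*$.

\begin{lemma}\label{lemtail}
For each wave there is $A>0$ such that, as $\xi\to-\infty$,
$$e^{-\lambda_1\xi}\psi(\xi)=A+o(1)\ \hbox{ if }c>c^*,\qquad e^{-\lambda_1\xi}\psi(\xi)=A|\xi|+O(1)\ \hbox{ if }c=c^*.$$
\end{lemma}

\begin{proof}
For $0<s\le\lambda_1$ and $y\ne0$, \eqref{slope} gives $\operatorname{Im}\Delta(s+iy)=cy-2d\sinh s\,\sin y\ne0$. Also $\Delta(z)=cz+O(1)$ in vertical strips. Hence $\lambda_1$ is the only zero of $\Delta$ in some strip $0<\operatorname{Re}z<\lambda'$ with $\lambda'>\lambda_1$.

We have $c\psi'-dD[\psi]-r\psi=-w$, where $w=\beta(1-\phi)\psi>0$. Suppose that $\psi=O(e^{\alpha\xi})$ for some $\alpha\in(0,\lambda_1)$, as is true for small $\alpha$ by~\eqref{decay}. Then $\hat w(z)=\int_\R e^{-z\xi}w(\xi)d\xi$ is holomorphic for $0<\operatorname{Re}z<\alpha+\theta$, bounded in closed substrips, and square integrable on vertical lines. Fourier inversion gives, for $0<s<\alpha$,
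$$\psi(\xi)=-\frac1{2\pi i}\int_{\operatorname{Re}z=s}e^{z\xi}\,\frac{\hat w(z)}{\Delta(z)}\,dz,$$
and the integral converges absolutely. The line can be moved to any $s<\min\{\alpha+\theta,\lambda_1\}$, whence $\psi=O(e^{s\xi})$. After finitely many such steps we have $\alpha+\theta>\lambda_1$. Moving the line slightly beyond $\lambda_1$, we get
$$\psi(\xi)=\operatorname*{Res}_{z=\lambda_1}\frac{e^{z\xi}\hat w(z)}{\Delta(z)}+o(e^{\lambda_1\xi})\quad\hbox{as }\xi\to-\infty .$$
This is the claim, with $A=\hat w(\lambda_1)/\Delta'(\lambda_1)$ if $c>c^*$ and $A=-2\hat w(\lambda_1)/\Delta''(\lambda_1)$ if $c=c^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Take two waves with speed $c$, translated so that their constants $A$ agree, and let $E_1,E_2$ be as in Lemma~\ref{lementropy}. We claim that
\be\label{ends}
e^{-\lambda_1\xi}\,(E_1+E_2)(\xi)\to0\quad\hbox{as }\xi\to\pm\infty .
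\ee
At $+\infty$ this follows from~\eqref{plus}. At $-\infty$, \eqref{quad} and Lemma~\ref{lemtail} show that $e^{-\lambda_1\xi}E_2$ is $o(1)$ if $c>c^*$ and $O(1/|\xi|)$ if $c=c^*$. By~\eqref{cond}, $\omega(\lambda_1/2)<\omega(\lambda_1)/2\le c\lambda_1/2+\mu$. Thus~\eqref{comp} applies with $A_0=0$ and some $\theta\in(\lambda_1/2,\lambda_1)$. It gives $E_1=O(e^{2\theta\xi})$, and~\eqref{ends} is proved.

Multiply~\eqref{entropy} by $e^{-\lambda_1\xi}$ and integrate over $[-l,l]$. The boundary terms tend to $0$ as $l\to\infty$, by~\eqref{ends}. Since $\Delta(\lambda_1)=0$, we are left with
$$\int_{-l}^le^{-\lambda_1\xi}\Big[\big(c\lambda_1+2\mu-\omega(\lambda_1)+\beta\psi_1\big)E_1+\beta(1-\phi_1)E_2\Big]d\xi\le o(1).$$
The coefficients of $E_1$ and $E_2$ are positive. Hence $E_1=E_2=0$, and the two waves coincide.

Let us check (a). By~\eqref{slope} and the inequality $\lambda\sinh\lambda\ge\omega(\lambda)$, we have $d\omega(\lambda_1)+r=c\lambda_1\ge2d\omega(\lambda_1)$, that is, $\omega(\lambda_1)\le r/d$. Condition~\eqref{cond} reads $(1-d)\omega(\lambda_1)\le r+2\mu$. It therefore holds as soon as $(1-d)r/d\le r+2\mu$, which means $d\ge r/(2(r+\mu))$.

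As for (b), if $\lambda_1\ge1/d$, then~\eqref{slope} gives $c\lambda_1\ge2\sinh\lambda_1\ge\omega(\lambda_1)$. If $\lambda_1<1/d$, then $\omega(\lambda_1)/\lambda_1\le d\,\omega(1/d)\le c$ by convexity.
\end{proof}

\section{Multiplicity of traveling waves}\label{sec4}

\subsection{Proof of Theorem~\ref{th2}}

The first ingredient is a version with parameters of the existence theorem of~\cite{CGH}. It is proved in Section~\ref{sec42}.

\begin{lemma}\label{lemcont}
Let $p\mapsto(c(p),d(p))\in(0,\infty)^2$ be continuous on $[p_-,p_+]$, with $c(p)\ge c^*(d(p))$. Normalize waves as in Lemma~\ref{lemcompact}, with $\mathcal P$ a compact neighborhood of this path. Then there is a compact connected set of triples $(p,\phi,\psi)$, where $(\phi,\psi)$ is a normalized wave for $(c(p),d(p))$, which meets both $\{p=p_-\}$ and $\{p=p_+\}$.
\end{lemma}

We now fix $\sigma>1$ and choose the other constants in terms of a large number $K$:
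\be\label{param}
\begin{gathered}
\ep=K^{-24},\qquad\delta=K^{-14},\qquad N=K^{18},\qquad b=\frac13\Big(\frac\sigma{\sigma-1}+2\delta\Big),\\
\mu=\frac1{(\sigma-1)\delta},\qquad\kappa=\frac1{\delta\ep^2},\qquad\beta=\sigma\kappa,\qquad\gamma=\kappa-\mu>0 .
\end{gathered}
\ee
For $p\in[N/2,2N]$ we define $h=h(p)$ and the speed $c(p)$, which decreases with $p$, by
\be\label{defh}
e^{bh}=2(1+24\ep^2p^2),\qquad c(p)=\frac1{\delta h}.
\ee
Let $d^*(c)=\max_{\lambda>0}(c\lambda-r)/\omega(\lambda)$. This is a positive, continuous and increasing function of $c>0$. The inequality $c\ge c^*(d)$ is equivalent to $d\le d^*(c)$, and the cases of equality correspond. Finally, set
\be\label{defS}
S(z)=\frac1{\sqrt2\,\pi^2}\sum_{j=1}^\infty\frac{\cos(2\pi jz-\pi/4)}{j^{5/2}}.
\ee
This function is continuous and $1$-periodic, and $S(0)>0>S(1/2)$.

The second ingredient is the following a priori relation, proved in Section~\ref{sec5}.

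\begin{proposition}\label{prop}
Let $K$ be large. To each $p\in[N/2,2N]$, each $d\in(0,d^*(c(p))]$ and each wave for $(c(p),d)$, one can attach a real number $Z$ with the following properties. It is invariant under translations of the wave, it is continuous in $(p,d,\phi,\psi)$ on the sets of normalized waves of Lemma~\ref{lemcompact}, and
\be\label{relation}
32\,\ep^2p^3=bZ+\frac{K}{8\sqrt{3b}}\sqrt{\frac Np}\;S(Z)+o(K)\quad\hbox{as }K\to\infty,
\ee
uniformly with respect to $p$, $d$ and the wave.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th2}]
Put $c_0=c(N)$, $c_1=c(3N/4)$ and $d_0=d^*(c_0)$. Let $d\in(0,d_0]$ and $c=c(p_0)$, with $p_0\in[3N/4,N]$. The path
$$p\mapsto\big(c(p),\min\{d,d^*(c(p))\}\big),\qquad p\in[N/2,2N],$$
passes through $(c,d)$ at $p=p_0$. Let $\mathcal C$ be the connected set given by Lemma~\ref{lemcont} for this path. Both $p$ and $Z$ are continuous on $\mathcal C$.

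By~\eqref{relation}, there is $\eta>0$, depending only on $\sigma$, such that the following holds for large $K$. If $j$ is an integer with $|bj-32\ep^2p_0^3|\le\eta K$, then, on $\mathcal C$,
$$Z=j\ \Longrightarrow\ p>p_0,\qquad\qquad Z=j+\tfrac12\ \Longrightarrow\ p<p_0 .$$
Fix such a $j$, and consider the disjoint open subsets of $\mathcal C$
$$\{Z<j\}\cup\{Z<j+\tfrac12,\ p>p_0\}\quad\hbox{and}\quad\{Z>j+\tfrac12\}\cup\{Z>j,\ p<p_0\}.$$
We have $32\ep^2p_0^3\in[13K^6,32K^6]$, whereas $bZ=4K^6+O(K)$ at $p=N/2$ and $bZ=256K^6+O(K)$ at $p=2N$. Thus neither set is empty, and some point of $\mathcal C$ belongs to neither. At this point $p=p_0$ and $j<Z<j+1/2$.

Each admissible $j$ therefore yields a wave for $(c,d)$. These waves have different values of $Z$, so they are not translates of each other. Their number is at least $2\eta K/b-1$, which exceeds $M$ for large $K$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemcont}}\label{sec42}

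Assume first that $c(p)>c^*(d(p))$ for all $p$. By~\cite[Lemma~2.2]{CGH}, there are $\theta_1,\theta_2>0$ and $A_1,A_2>1$ such that
$$\underline\phi=\max\{0,1-A_1e^{\theta_1\xi}\},\qquad\underline\psi=\max\{0,e^{\lambda_1\xi}-A_2e^{(1+\theta_2)\lambda_1\xi}\}$$
satisfy, away from their corners,
$$c\underline\phi'\le D[\underline\phi]+\mu(1-\underline\phi)-\beta\underline\phi\,e^{\lambda_1\xi},\qquad c\underline\psi'\le d\,D[\underline\psi]+(\beta\underline\phi-\kappa)\underline\psi .$$
The conditions imposed in~\cite{CGH} are that $\theta_1$ be small, $A_1$ large, $\theta_2$ small and $A_2$ large, in this order, with thresholds continuous in $(c,d)$. These four constants can thus be taken independent of $p$.

Let $R>1$ exceed the right-hand side of~\eqref{bound} along the path. We replace $\beta\phi\psi$ by $\beta\phi\min\{\psi,R\}$ in both equations of~\eqref{TW}. Since $\underline\psi\le1$, its inequality is unaffected. Since $\beta=\sigma\kappa$, the function $\overline\psi=\min\{e^{\lambda_1\xi},\sigma R\}$ satisfies
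$$c\overline\psi'\ge d\,D[\overline\psi]-\kappa\overline\psi+\beta\min\{\overline\psi,R\}$$
away from its corner. Fix $\alpha\ge2+2\max d(p)+\kappa+\beta R$, and define
$$\mathcal F_p(\phi,\psi)(\xi)=\frac1c\int_{-\infty}^\xi e^{\alpha(s-\xi)/c}
\begin{pmatrix}\alpha\phi+D[\phi]+\mu(1-\phi)-\beta\phi\min\{\psi,R\}\\ \alpha\psi+d\,D[\psi]-\kappa\psi+\beta\phi\min\{\psi,R\}\end{pmatrix}(s)\,ds .$$
On the set $\mathcal S_p=\{\underline\phi\le\phi\le1,\ \underline\psi\le\psi\le\overline\psi\}$, the first component is nondecreasing in $\phi$ and nonincreasing in $\psi$, and the second is nondecreasing in both. The above inequalities therefore give $\mathcal F_p(\mathcal S_p)\subset\mathcal S_p$.

Let $\mathcal X$ be the Banach space of continuous $u:\R\to\R^2$ with finite norm $\sup e^{-|\xi|}|u(\xi)|$, and let $\Pi_p$ be the pointwise projection onto $\mathcal S_p$. The map $(p,u)\mapsto\mathcal F_p(\Pi_pu)$ is continuous from $[p_-,p_+]\times\mathcal X$ to $\mathcal X$. Its range consists of uniformly bounded and uniformly Lipschitz functions, so it is relatively compact. In particular, the degree of $\mathrm{Id}-\mathcal F_p\Pi_p$ on a large ball is $1$. The Leray--Schauder continuation theorem~\cite{LS} gives a compact connected set of fixed points $(p,u)$ which meets $\{p=p_-\}$ and $\{p=p_+\}$.

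These fixed points lie in $\mathcal S_p$ and solve the modified system. The transmission terms cancel in the proof of~\eqref{bound}, so $\psi<R$ and the fixed points are waves. The normalizing translation depends continuously on them, because $0<\psi\le e^{\lambda_1\xi}$. This proves the lemma in the present case.

In general, we apply this result to the paths $(c(p)+1/j,d(p))$ for large $j$. By Lemma~\ref{lemcompact}, a subsequence of the resulting sets converges in the Hausdorff distance. The limit is compact and connected, consists of normalized waves for the original path, and meets both ends.\qed

\section{The resonant phase: proof of Proposition~\ref{prop}}\label{sec5}

In this section $K$ is large, and $C$ and the constants in $O(\cdot)$ depend only on $\sigma$. We fix $p$, $d$ and a wave as in Proposition~\ref{prop}, and we set $L=\ep^2p^3$. By~\eqref{param} and~\eqref{defh},
\be\label{orders}
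b\asymp h\asymp1,\qquad L\asymp K^6,\qquad\delta p\asymp K^4,\qquad\ep p\asymp K^{-6},\qquad\ep^3p^4\asymp1 .
\ee

\subsection{Energy estimates}

We use the variables
$$t=h\xi,\qquad x=\sigma\phi-1,\qquad y=\psi/e^*,\qquad v=\ep^2\ln y,$$
and we write $u_\pm(t)=u(t\pm h)$. System~\eqref{TW} becomes
\be\label{xy}
x'=(1+x)(1-y)-3bx+\delta(x_++x_-),\qquad v'=x+q,
\ee
where $q=\delta d\,\ep^2(y_++y_--2y)/y$. Here $-1<x<\sigma-1$, so the first equation can also be written
\be\label{xrough}
x'=1-(1+x)y-\frac{x}{\sigma-1}+O(\delta).
\ee
With $U(x)=x-\ln(1+x)$, we define the energy $H$ and the amplitude $a$ by
$$H=U(x)+\ep^2U(y-1)=U(x)+\ep^2(y-1)-v,\qquad a=\sqrt{2H}.$$
Then $|x|\le Ca$ and
\be\label{Hprime}
H'=\frac{-3bx^2+\delta x(x_++x_-)}{1+x}+(y-1)q .
\ee
Since $x(-\infty)=\sigma-1$ and $x(+\infty)=0$, we can place the origin at the first time when $x=(\sigma-1)/2$.

\begin{lemma}\label{lemenergy}
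We have $H(0)\ge1/C$. On $[0,K]$,
\be\label{basic}
H\le C,\qquad 1+x\ge1/C,\qquad(1+y)|q|\le e^{-1/\ep},\qquad H'\le-x^2/C+C\delta^2 .
\ee
\end{lemma}

\begin{proof}
The first claim follows from $H(0)\ge U((\sigma-1)/2)$. Put $H_1=(\sigma-1)^2/\sigma$, and note that $U(\sigma-1)<H_1$. From $d\omega(\lambda_1)=c\lambda_1-r$ we get $\lambda_1>r/c=(\sigma-1)h/\ep^2$, and then
$$d\le2c\,(\lambda_1-r/c)\,e^{-\lambda_1}\le c\,e^{-r/c}.$$
As $K\to\infty$, $(\sigma-1)h\to(3\ln2)H_1>2H_1$. Hence $\delta d\le Ce^{-2H_1/\ep^2}$. Also $\ep^2y=\sigma\psi\le2\sigma$ by~\eqref{bound}. Therefore
\be\label{yq}
y|q|\le Ce^{-2H_1/\ep^2}\quad\hbox{in }\R .
\ee

For $t\le0$ we have $v'\ge x-2\delta d\ep^2\ge(\sigma-1)/4$, so $\ep^2y(-\ep)=O(\ep)$. By~\eqref{xy} and~\eqref{yq}, the derivative of $U(x)+\ep^2y$ is $O(1)$ for $t\le0$, because the terms $\pm xy$ cancel. This quantity is thus at most $U(\sigma-1)+O(\ep)$ at $t=0$. Moreover, $x'(0)\le0$ and~\eqref{xrough} give $y(0)\ge1/C$. It follows that $H(0)\le U(\sigma-1)+O(\ep)$.

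As long as $H\le H_1$, we have $1+x\ge1/C$ and $1/y\le e^{1+H_1/\ep^2}$. Then~\eqref{yq} and~\eqref{Hprime} give the last two inequalities in~\eqref{basic}. Since $K\delta^2\to0$, $H$ cannot reach $H_1$ in $[0,K]$.
\end{proof}

Let $T$ be the largest number in $(0,K/2]$ such that $a\ge2^{-10}/N$ on $[0,T]$.

\begin{lemma}\label{lemamp}
On $[0,T]$,
\be\label{amp}
|x|+|x_+|+|x_-|\le Ca,\qquad|a'|\le Ca .
\ee
In particular $a(t)\ge e^{-Ct}/C$ there, and $T\to\infty$ as $K\to\infty$. Furthermore, for each $a_1>0$ there is $t^\circ$, depending only on $a_1$ and $\sigma$, such that $a\le a_1$ on $[t^\circ,K]$ for large $K$.
\end{lemma}

\begin{proof}
By~\eqref{Hprime} and~\eqref{basic},
\be\label{absH}
|H'|\le CH+C\delta^2(x_+^2+x_-^2)+e^{-1/\ep}\quad\hbox{on }[0,K].
\ee
In particular $\ln(H+\delta^2)$ has a bounded derivative. Let $t\in[0,T]$. We get $x(s)^2\le C(H(t)+\delta^2)$ for $|s-t|\le2h$. This includes negative $s$, since then $t\le2h$ and $H(t)\ge1/C$. We insert this bound in~\eqref{absH} and use $\delta^4+e^{-1/\ep}\le H(t)$. This yields $|H'(s)|\le C(H(s)+H(t))$ for $s\ge0$ with $|s-t|\le h$. Gronwall's inequality now gives~\eqref{amp}.

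Next, $\int_0^Kx^2\le C$ by~\eqref{basic}. Given a small $\eta>0$, there is thus an interval $J=[s,s+1]$ with $0\le s\le C/\eta^2$ and $\int_Jx^2\le\eta^2$. On $J$, the oscillation of $v$ is at most $2\eta$. If $y\le1/(4\sigma)$ throughout $J$, then $x'\ge1/2-|x|/(\sigma-1)$ by~\eqref{xrough}. Integrating against $(t-s)(s+1-t)$ gives $\int_J|x|\ge1/C$, which is false for small $\eta$. Therefore $v\ge-3\eta$ on $J$. Also $\int_Jy\le C$ by~\eqref{xrough}. We conclude that $\int_JH\le C\eta$. Since $H'\le C\delta^2$, we obtain $H\le C\eta$ on $[s+1,K]$.
\end{proof}

At a zero of $x$ in $[0,T]$, we have $U(y-1)=a^2/(2\ep^2)\ge K^{12}/C$. So either $y>2$, $x'<0$ and $v>0$, or $y<1/2$, $x'>0$ and $v\le-a^2/2$. All zeros of $x$ in $(-\infty,T]$ are thus simple, and the two types alternate. We denote by $t_0<t_1<\cdots$ those of the first type; they are the times of the outbreaks. Let $\Phi$ be the piecewise affine function with $\Phi(t_k)=k$, and let
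$$\Theta(t)=\Phi(t+h)-2\Phi(t).$$
Since $|v'|\le C$ and $a\ge e^{-Ct}/C$, the number of outbreaks before any fixed time is bounded independently of $K$.

We can now define
\be\label{defZ}
Z=\Theta(t^\sharp),\qquad\hbox{where }\ \Phi(t^\sharp)=p/b .
\ee
We shall see in Section~\ref{sec54} that $t^\sharp$ and $t^\sharp+h$ lie in the interior of the domain of $\Phi$. Thus $Z$ is a continuous, translation invariant function of $p$ and of finitely many first zeros of $x$. These zeros are simple and, for normalized waves, \eqref{decay} prevents zeros from coming from $-\infty$. Hence $Z$ has the continuity stated in Proposition~\ref{prop}. It remains to prove~\eqref{relation}.

\subsection{Description of one oscillation}

The map $y\mapsto z=\sgn(y-1)\sqrt{2U(y-1)}$ is a diffeomorphism from $(0,\infty)$ onto $\R$. Set $m(z)=z/(y-1)$, a smooth positive function, and write $m(z)=\max\{-z,0\}+m_0(z)$. For $z<0$ we have $m_0=ym$ and $y\le e^{-z^2/2}$. For $z>0$ we have $zm_0=2-2\ln y/(y-1)$ and $y\ge1+z^2/2$. Moreover $zm'/m=1-ym^2$. Consequently,
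\be\label{m}
0<m_0(z)\le\frac C{1+|z|},\qquad\big|zm_0(z)-2\cdot\mathbf 1_{\{z>0\}}\big|\le\frac C{1+|z|},\qquad\Big|\frac{zm'(z)}{m(z)}\Big|\le C .
\ee
With $A=a/\ep$, define
$$\cT(a)=\ep\int_0^{2\pi}m(A\sin\theta)\,d\theta,\qquad\cJ(a)=\ep a^2\int_0^{2\pi}m(A\sin\theta)\cos^2\theta\,d\theta,\qquad F=(12\cJ)^{-1/3}.$$
The first two play the roles of a period and an action. Since $\cJ=2\ep\int_{-a}^a\sqrt{a^2-s^2}\,m(s/\ep)\,ds$, we have $d\cJ/da=a\cT$, that is, $d\cJ/dH=\cT$.

On $[0,T]$ we have $A\ge K^6/C$. By~\eqref{m},
$$R:=\frac1A\int_0^{2\pi}m_0(A\sin\theta)\,d\theta=O\Big(\frac{\ln A}{A^2}\Big),\qquad\int_0^{2\pi}m_0(A\sin\theta)\sin^2\theta\,d\theta=\frac4A+O(A^{-2}).$$
Therefore
$$\cT=2a\Big(1+\frac R2\Big),\qquad12\cJ=8a^3\Big(1+\frac{3R}2-\frac6{A^2}+O(A^{-3})\Big).$$
It follows that $2aF=1+O(1/A)$ and $\cT F=1+2A^{-2}+O(A^{-3})$. Since $FA^{-3}\le C\ep^3N^4=C$, we obtain
\be\label{freq}
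1/\cT=F-8\ep^2F^3+O(1).
\ee

From now on $\cT$, $\cJ$ and $F$ are evaluated at $a(t)$. We work on $[t^\circ,T]$, where $a_1$ in Lemma~\ref{lemamp} is small in terms of $\sigma$ only. The constants up to~\eqref{rough} do not depend on $a_1$. We set
$$\zeta=a+K^{-6},\qquad B_1(s)=\{s\}-\tfrac12,$$
where $\{s\}$ is the fractional part. Note that $1/A=O(\zeta)$ and $\delta\zeta=O(a)$.

\begin{lemma}\label{lemone}
The times $t_k$ divide $[t^\circ,T]$ into intervals of length $O(a)$. On each $[t_k,t_{k+1}]\subset[t^\circ,T]$, the quantities $a,\cT,\cJ,F$ are constant up to factors $1+O(a)$, and
\begin{gather}
t_{k+1}-t_k=\cT\,(1+O(a)),\qquad\int_{t_k}^{t_{k+1}}x^2\,dt=\cJ\,(1+O(a)),\label{period}\\
\int_{t_k}^{t_{k+1}}\Big|x-\frac{B_1(\Phi)}F\Big|\,dt=O(a^2\zeta).\label{saw}
\end{gather}
\end{lemma}

\begin{proof}
Put $X=\sgn(x)\sqrt{2U(x)}$ and $Y=\ep z$, so that $(X,Y)=a(\cos\theta,\sin\theta)$ for a smooth angle $\theta$. We have $x/X=1+O(a)$. By~\eqref{xy} and~\eqref{amp},
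$$X'=-\frac xX\,\frac Y{\ep m(z)}+O(a),\qquad Y'=\frac{x+q}{\ep m(z)} .$$
Since $a^2\theta'=XY'-YX'$ and $\ep m(z)\le Ca$, this gives
\be\label{angle}
\ep\,m(A\sin\theta)\,\theta'=1+O(a).
\ee
Thus $\theta'\ge1/(Ca)$, and the $t_k$ are the times when $\theta\in\pi/2+2\pi\mathbb Z$. By~\eqref{amp}, a turn takes a time $O(a)$, during which $a$ changes by a factor $1+O(a)$. By the last bound in~\eqref{m}, replacing $a$ by $a(t_k)$ changes $m(A\sin\theta)$, and hence $\cT$ and $\cJ$, by such a factor. Changing variables from $t$ to $\theta$ then gives~\eqref{period}.

Say $\theta(t_k)=\pi/2$. By~\eqref{angle} and $R=O(\zeta)$, the time spent outside $\theta\in[\pi,2\pi]$ is $O(a\zeta)$. For $\theta\in[\pi,2\pi]$ we have $t-t_k=a(1+\cos\theta)+O(a\zeta)$, whence $B_1(\Phi)=\frac12\cos\theta+O(\zeta)$. As $x=a\cos\theta+O(a^2)$ and $1/F=2a(1+O(\zeta))$, \eqref{saw} follows.
\end{proof}

By~\eqref{freq} and~\eqref{period}, between the outbreaks in $[t^\circ,T]$,
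\be\label{PhiF}
\Phi'=F-8\ep^2F^3+O(1).
\ee

\subsection{Averaging}

Let
$$B(s)=\{s\}^2-\{s\}+\frac16=\sum_{j\ge1}\frac{\cos2\pi js}{\pi^2j^2},\qquad P(t)=\frac12B(\Theta(t))+2B(\Theta(t-h)).$$
The function $B$ is Lipschitz and has a bounded primitive. The Fourier series of $B_1$ gives
\be\label{corr}
\int_0^1B_1(s)B_1(2s+u)\,ds=\tfrac14B(u),\qquad u\in\R .
\ee
Put $T_0=t^\circ+2h$ and $T_1=T-2h$, and define $f$ on $[T_0,T_1]$ by
\be\label{deff}
f'=(b-\delta P)f,\qquad f(T_1)=F(T_1).
\ee

\begin{lemma}\label{lemav}
We have $T=O(\ln K)$, $f(T_0)=O(1)$, $f(T_1)=2^7N(1+o(1))$, and
\be\label{Phif}
\Phi'=f-8\ep^2f^3+O(1)\quad\hbox{a.e. in }[T_0,T_1].
\ee
\end{lemma}

\begin{proof}
We have $(\ln F)'=-\cT H'/(3\cJ)$ and $\cT/(3\cJ)=4F^2(1+O(\zeta))$. By~\eqref{Hprime} and~\eqref{amp},
\be\label{lnF}
(\ln F)'=b\,\frac\cT\cJ\,x^2-4\delta F^2x\,(x_++x_-)+O(a).
\ee
The first term on the right is bounded, and by~\eqref{period} its mean over $[t_k,t_{k+1}]$ is $b+O(a)$. The second term is $O(\delta)$. Hence, for $t^\circ\le s\le t\le T$,
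\be\label{rough}
\ln\frac{F(t)}{F(s)}=b(t-s)+O\Big(\delta(t-s)+a(s)+a(t)+\int_s^ta\Big).
\ee
For $a_1$ small, this implies $a(t)\le Ca(s)e^{-b(t-s)/2}$. So $T=O(\ln K)<K/2$, and therefore $a(T)=2^{-10}/N$. It also follows from~\eqref{rough} and~\eqref{defh} that $F(t+h)=2F(t)(1+O(\zeta))$, which gives the value of $f(T_1)$. By~\eqref{PhiF}, $\Phi'=F(1+O(\zeta))$, so $\Theta'=O(F\zeta)$.

Consider now a double period $J=[t_k,t_{k+2}]\subset[T_0,T_1]$. Its length is $(2/F)(1+O(\zeta))$. On $J$, the functions $\Theta$ and $\Theta_-$ vary by $O(\zeta)$, $\Phi$ increases by $2$, and $\Phi_-$ increases by $1+O(\zeta)$. The intervals $J\pm h$ are covered by a bounded number of periods, to which~\eqref{saw} applies. Using $\Phi_+=2\Phi+\Theta$, $\Phi=2\Phi_-+\Theta_-$ and~\eqref{corr}, we get
\begin{align*}
\int_Jxx_+\,dt&=\int_J\frac{B_1(\Phi)}F\,\frac{B_1(2\Phi+\Theta)}{2F}\,\frac{d\Phi}F+O(a^3\zeta)=\frac{B(\Theta)}{4F^3}+O(a^3\zeta),\\
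\int_Jxx_-\,dt&=\int_J\frac{B_1(2\Phi_-+\Theta_-)}F\,\frac{2B_1(\Phi_-)}F\,\frac{2\,d\Phi_-}F+O(a^3\zeta)=\frac{B(\Theta_-)}{F^3}+O(a^3\zeta),
\end{align*}
where the last expressions are evaluated at $t_k$. Here we used that changing the argument of $B_1$ by $O(\zeta)$ changes this function by $O(\zeta)$ in $L^1$ of a bounded interval. Thus
$$\int_J4\delta F^2x(x_++x_-)\,dt=\delta\int_JP\,dt+O(\delta a\zeta)=\delta\int_JP\,dt+O(a^2).$$
We integrate~\eqref{lnF} over $[s,T_1]$. The errors from the double periods add up to $O(\int_s^{T_1}a)=O(a(s))$, and the two incomplete ends contribute $O(a(s))$. Hence
$$\ln\frac{F(T_1)}{F(s)}=\int_s^{T_1}(b-\delta P)\,dt+O(a(s)).$$
This means that $f=Fe^{O(a)}=F+O(1)$. In particular $f(T_0)=O(1)$, and~\eqref{Phif} follows from~\eqref{PhiF}.
\end{proof}

\subsection{Passage through the resonance}\label{sec54}

Let $t_*$ be the time when $f=p$, and put $\rho=f/p$. By Lemma~\ref{lemav}, $t_*-T_0\to\infty$ and $t_*+5h\le T_1$. From~\eqref{deff}, \eqref{defh} and~\eqref{orders},
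\be\label{shift}
f(t+h)=2f(t)+48\ep^2p^2f(t)-2\delta f(t)\int_t^{t+h}P+O(1).
\ee
Also $f(t+h)=2f(t)(1+O(K^{-12}))$, so that $\ep^2f(t+h)^3=8\ep^2f(t)^3+O(1)$. Hence~\eqref{Phif} gives
\be\label{Thetaprime}
\Theta'=48L\rho(1-\rho^2)+E,\qquad E(t)=-2\delta f(t)\int_t^{t+h}P+O(1),
\ee
a.e. in $[T_0,t_*+4h]$. Next we integrate~\eqref{Phif}, using $bf=f'+\delta Pf$, $bf^3=f^2f'+O(\delta f^3)$ and $\Phi(T_0)=O(1)$. We find
\be\label{Phiint}
b\Phi(t)=f(t)-\frac83\ep^2f(t)^3+\delta\int_{T_0}^tPf+O(\ln K)\quad\hbox{on }[T_0,T_1].
\ee
In particular $b\Phi=f+O(K^6)$. So the time $t^\sharp$ in~\eqref{defZ} exists, with
\be\label{sharp}
t^\sharp=t_*+O(K^{-12}),
\ee
and $Z$ is well defined. Writing $\Theta_*=\Theta(t_*)$, we deduce from~\eqref{shift} and~\eqref{Phiint} that
\be\label{main}
b\Theta_*=32L+\delta p\int_{T_0}^{t_*+h}P\rho\chi_0\,dt+O(\ln K),\qquad
\chi_0(t)=\begin{cases}-1,&t\le t_*,\\ 1-2/\rho(t),&t\ge t_*.\end{cases}
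\ee
The integral is evaluated by stationary phase.

\begin{lemma}\label{lemphase}
Let $\chi$ be a function on $[T_0,t_*+h]$ whose supremum norm, Lipschitz constant and total variation are $O(1)$. Then
$$\int_{T_0}^{t_*+h}B(\Theta)\rho\chi\,dt=\chi(t_*)\,\frac{S(\Theta_*)}{\sqrt{48bL}}+o(K^{-3}).$$
\end{lemma}

\begin{proof}
Let $J\subset[T_0,t_*+4h]$ be an interval at distance at least $\tau\in[K^{-3},1]$ from $t_*$. On $J$ we write $\rho=(\Theta'-E)/(48L(1-\rho^2))$. The function $1/(1-\rho^2)$ is monotone there, and $|1-\rho^2|\ge\min\{1,|t-t_*|\}/C$. Since $B$ has a bounded primitive and $|J|=O(\ln K)$, an integration by parts gives
\be\label{nonstat}
\Big|\int_JB(\Theta)\rho\,dt\Big|\le\frac CL\Big(\frac1\tau+\ln K\,\|E\|_{L^\infty(J)}\Big).
\ee

We first use the trivial bound $|E|\le CK^4$, with $\tau=K^{-3}$. It shows that the integral of $B(\Theta)\rho$ over any subinterval of $[T_0,t_*+4h]$ is $O(K^{-2}\ln K)$. For $t\in[T_0+h,t_*+3h]$,
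$$f(t)\int_t^{t+h}P=p\,\Big(\frac12\int_t^{t+h}+\,2\int_{t-h}^t\Big)B(\Theta(s))\rho(s)\,\frac{f(t)}{f(s)}\,ds,$$
and the factor $f(t)/f(s)$ is bounded and monotone in $s$. For $t\le T_0+h$ we have $f=O(1)$. We thus get the better bound
\be\label{Ebetter}
|E|\le CK^2\ln K\quad\hbox{on }[T_0,t_*+3h].
\ee

Now take $\tau=K^{-8/3}$. By~\eqref{nonstat}, \eqref{Ebetter} and the bound on the variation of $\chi$, the region $|t-t_*|\ge\tau$ contributes $O(K^{-10/3})$ to the integral in the statement. For $|t-t_*|\le\tau$ we have $\rho=1+b(t-t_*)+O(\tau^2)$. Hence, by~\eqref{Thetaprime} and~\eqref{Ebetter},
\be\label{parab}
\Theta(t)=\Theta_*-48bL(t-t_*)^2+O(\tau K^2\ln K).
\ee
This region therefore contributes
$$\chi(t_*)\int_{-\tau}^\tau B(\Theta_*-48bLu^2)\,du+O(K^{-10/3}\ln K).$$
Extending the last integral to $\R$ changes it by $O(1/(L\tau))=O(K^{-10/3})$. Finally, $\int_\R B(s-u^2)\,du=S(s)$. This follows from~\eqref{defS} and Fresnel's formula
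$$\int_\R\cos\big(2\pi j(s-u^2)\big)du=(2j)^{-1/2}\cos(2\pi js-\pi/4).$$
Termwise integration is allowed because the truncated Fresnel integrals are uniformly bounded.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop}]
We treat separately the two terms of $P$ in the integral in~\eqref{main}. Since $\chi_0(t_*)=-1$, Lemma~\ref{lemphase} shows that the first one contributes
$$-\frac{S(\Theta_*)}{2\sqrt{48bL}}+o(K^{-3}).$$
In the second one we put $t=s+h$. We have $\rho(s+h)=2\rho(s)(1+O(K^{-12}))$, and $\rho=O(1/p)$ on $[T_0,T_0+h]$. This term thus equals
$$4\int_{T_0}^{t_*}B(\Theta(s))\rho(s)\chi_0(s+h)\,ds+O(K^{-12}).$$
Now $\chi_0(t_*+h)=O(K^{-12})$. Lemma~\ref{lemphase}, applied to $\chi(s)=\chi_0(\min\{s,t_*\}+h)$, shows that this contribution is $o(K^{-3})$.

Since $\delta p\asymp K^4$ and $\delta p/\sqrt L=K\sqrt{N/p}$, formula~\eqref{main} becomes
$$b\Theta_*=32\ep^2p^3-\frac K{8\sqrt{3b}}\sqrt{\frac Np}\;S(\Theta_*)+o(K).$$
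By~\eqref{sharp} and~\eqref{parab}, $Z=\Theta_*+o(1)$. As $S$ is uniformly continuous, \eqref{relation} follows. This proves Proposition~\ref{prop}, and with it Theorem~\ref{th2}.
\end{proof}

\end{document}
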